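\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\NP}{\textsc{NP}}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Rectilinear Embeddings beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A metric space embeds isometrically in the rectilinear plane as soon as
all its subspaces of at most six points do. We show that in dimension
three or more no fixed number of points suffices, even if the whole space
is only required to embed with small distortion. We also show that
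isometric embeddability in rectilinear space is \NP-complete in every
fixed dimension greater than three.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em rectilinear space} $\ell_1^d$ is the set $\R^d$ equipped with the
distance
\begin{equation*}
\norm{x-y} = |x_1-y_1| + \dots + |x_d-y_d|.
\end{equation*}
A metric space {\em embeds} in $\ell_1^d$ if it is isometric to a subset
of $\ell_1^d$. For the Euclidean distance, the corresponding property can
be checked locally: \citet{menger28} proved that a metric space embeds in
Euclidean $d$-space provided that all its subspaces of at most $d+3$
points do. The least number of points which serves in such a theorem is
called the {\em order of congruence} of the host space. Let $c(d)$ denote
the order of congruence of $\ell_1^d$, with $c(d)=\infty$ if no number
serves. Menger's theorem gives $c(1)=4$. \citet{malitz92} showed that
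$6 \leq c(2) \leq 11$, and \citet{bc96} established that $c(2)=6$.
Embeddability in the rectilinear plane is also easy algorithmically: it
can be decided in quadratic time~\citep{ccv11,eppstein11}.

Neither of these features survives if we ask whether a finite metric space
embeds in $\ell_1^d$ for {\em some} $d$. That property is not determined
by the subspaces of any bounded size \citep[see][]{dl97}, and deciding it
is \NP-complete \citep{karzanov85,ad91}. Between the two extremes lie the
spaces $\ell_1^d$ with $d \geq 3$ fixed. Here \citet{malitz92} proved that
$c(d) \geq 2d+1$, and lower bounds quadratic in $d$ were obtained by
\citet{bc96} and \citet{bcl98}. Whether $c(d)$ is finite, and whether
embeddability in $\ell_1^d$ can be decided in polynomial time, are
long-standing questions \citep[see][Ch.~11]{dl97}. As far as we know,
neither has been answered for any $d \geq 3$.

This paper answers the first question for every $d \geq 3$, and the second
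(assuming $\textsc{P} \neq \NP$) for every $d \geq 4$. The idea behind the
first answer can be seen in eight points. Take two points $a$, $b$ and two
triples $T$, $T'$, with distances as follows, where $x \neq y$ range over
$T$ and $x' \neq y'$ over $T'$:
\begin{equation}
\begin{array}{lllll}
\rho(a,x)=1 & & \rho(x,x')=3 & & \rho(x',b)=1\\
\rho(a,x')=4 & & \rho(x,b)=4 & & \rho(a,b)=5\\
\rho(x,y)=2 & & \rho(x',y')=2.
\end{array}
\label{eq:eight}
\end{equation}
In any rectilinear copy of this space, a shortest path from $a$ to $b$ may
be routed through the box spanned by $T$ and then through the box spanned
by $T'$, passing from corner to opposite corner in each. But each box is
three units across, and the path is only five units long. On the other
hand, a triple in $\ell_1^3$ can lie either one unit from the near corner
of its box or one unit from the far corner, and this freedom is enough to
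accommodate any seven of the eight points.

We show that the same thing happens with any number of triples. Thus there
are arbitrarily large finite metric spaces which embed in no rectilinear
space at all, although all their proper subspaces embed in $\ell_1^3$. It
follows that $c(d)$ is finite only for $d \leq 2$. We then strengthen this
result by showing that, for each $d \geq 3$, there is a fixed
$\varepsilon>0$ such that no test on subspaces of bounded size can
guarantee even an embedding in $\ell_1^d$ with distortion $1+\varepsilon$.
By a separate argument, we show that embeddability in $\ell_1^d$ is
\NP-complete for each $d \geq 4$, even when distances are written in
unary. We do not determine the complexity of embeddability in $\ell_1^3$.

The closest earlier work concerns the maximum norm. The planes
$\ell_\infty^2$ and $\ell_1^2$ are isometric, and \citet{edmonds08} proved
that $\ell_\infty^3$ has infinite order of congruence and an \NP-complete
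embedding problem. The idea of concealing a one-dimensional problem in a
direction which most distances fail to register, used in
Sec.~\ref{sec:spaces} below, is already present in his work. His theorems
do not transfer to rectilinear spaces, however, because $\ell_\infty^3$
contains five-point subspaces which embed in no $\ell_1^d$. Our result on
distortion may be compared with that of \citet{ms10}, who showed that
local embeddability in the plane with distortion close to 1 does not bound
the global distortion. Their local embeddings are approximate, as they
must be in the plane; ours are exact.

\section{Spaces and embeddings}
\label{sec:spaces}

Apart from the host spaces $\ell_1^d$, all metric spaces in this paper are
finite and non-empty, and we write $\rho$ for the distance in any of them.
An {\em embedding} is a distance-preserving map. Translations,
permutations of the coordinates, and reflections $x_c \mapsto -x_c$ are
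isometries of $\ell_1^d$; we call any composition of these a {\em motion}.

The {\em weight} of $x \in \R^d$ is $w(x) = x_1+\dots+x_d$. We write
$x \leq y$ if $x_c \leq y_c$ for every coordinate $c$, and we denote the
unit vectors by $e_1,\dots,e_d$. For finite non-empty $S \subseteq \R^d$,
the points $\min S$ and $\max S$ are formed coordinatewise, and
\begin{equation*}
\bx S = \set{z \in \R^d : \min S \leq z \leq \max S}.
\end{equation*}
The following facts are checked one coordinate at a time:
\begin{align}
& \norm{y-x} = w(y)-w(x) \quad\Leftrightarrow\quad x \leq y;
\label{eq:order}\\
& \norm{x-z}+\norm{z-y} = \norm{x-y} \quad\Leftrightarrow\quad
  z \in \bx\set{x,y};
\label{eq:between}\\
& w(\max\set{x,y,z}) - w(\min\set{x,y,z}) =
  \tfrac12\bigl(\norm{x-y}+\norm{y-z}+\norm{z-x}\bigr).
\label{eq:three}
\end{align}

We shall need a way of using up surplus dimensions. If $X$ is a metric
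space and $r \geq 0$, let $X[r]$ be the set $X \times \set{0,1}^r$, where
the distance between $(x,\xi)$ and $(y,\xi')$ is
$\rho(x,y)+\norm{\xi-\xi'}$. We identify $X$ with the subspace
$X \times \set{(0,\dots,0)}$.

\begin{lemma}
If $\phi$ is an embedding of $X[r]$ in $\ell_1^{d+r}$, then at least $r$
of the coordinates of $\phi$ are constant on $X$. Consequently, $X[r]$
embeds in $\ell_1^{d+r}$ if and only if $X$ embeds in $\ell_1^d$.
\label{lma:product}
\end{lemma}
\begin{proof}
Suppose first that $r=1$. Fix $x \in X$ and a coordinate $c$ with
$\phi_c(x,0) \neq \phi_c(x,1)$. For any $y \in X$, \eqref{eq:between}
shows that $\bx\set{\phi(x,0),\phi(y,1)}$ contains $\phi(y,0)$ and
$\phi(x,1)$, and that $\bx\set{\phi(y,0),\phi(x,1)}$ contains $\phi(x,0)$
and $\phi(y,1)$. The two boxes are therefore equal, so that
\begin{equation*}
\set{\phi_c(x,0),\phi_c(y,1)} = \set{\phi_c(y,0),\phi_c(x,1)}.
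\end{equation*}
By the choice of $c$, we have $\phi_c(y,0)=\phi_c(x,0)$, as required. For
$r>1$, write $X[r]=X[r-1][1]$, delete a coordinate which is constant on
$X[r-1]$, and apply induction. In the last statement, one direction
follows by deleting $r$ constant coordinates, and the other by appending
$\xi$ to the image of $x$.
\end{proof}

Before turning to local criteria, we deal with the question of complexity.
Let $G$ be a graph with vertices $1,\dots,n$ and edges $E_1,\dots,E_m$, in
which each edge $E_k$ has a length $\lambda_k \in \set{1,2}$. A {\em
layout} of $G$ is a map $s:\set{1,\dots,n} \rightarrow \R$ such that
$|s(i)-s(j)|=\lambda_k$ whenever $E_k=\set{i,j}$. \citet{saxe79} proved
that it is \NP-hard to decide whether such a graph has a layout.

\begin{theorem}
For each $d \geq 4$, it is \NP-complete to decide whether a given finite
metric space with integer distances embeds in $\ell_1^d$. This holds
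whether the distances are written in binary or in unary.
\label{theo:NP}
\end{theorem}
\begin{proof}
For membership in \NP, guess the order of the points along each
coordinate. The conditions for an embedding then become a system of linear
equations and inequalities, whose solvability can be tested in polynomial
time. For hardness, Lemma~\ref{lma:product} allows us to assume that
$d=4$.

Let $G$ be a graph as above, with at least one edge. Put $L=2n$ and
$R=L(n+m+1)$. Write $\one=(1,1,1,1)$, and let $B$ consist of the six
vectors $\pm\sigma^1$, $\pm\sigma^2$, $\pm\sigma^3$, where
\begin{equation*}
\sigma^1=(1,1,-1,-1),\qquad \sigma^2=(1,-1,1,-1),\qquad
\sigma^3=(1,-1,-1,1).
\end{equation*}
The vectors orthogonal to all members of $B$ are exactly the multiples of
$\one$. For $i \in E_k$, put $v_{i,k}=L\,(i,-i,k,-k)$. We record two
formulas. If $\sigma \in B$ and $x \in [-R,R]^4$, then
\begin{equation}
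\norm{R\sigma-x} = 4R-\sigma\cdot x.
\label{eq:corner}
\end{equation}
And since $|A+t|+|{-A}+t| = 2\max(|A|,|t|)$, we have, for all real $t$,
\begin{equation}
\norm{v_{i,k}-v_{j,l}+t\one} =
2\max(L|i-j|,|t|) + 2\max(L|k-l|,|t|).
\label{eq:slide}
\end{equation}

The space $X_G$ has a point $a_\sigma$ for each $\sigma \in B$, and a
point $u_{i,k}$ for each pair $i$, $k$ with $i \in E_k$. The distances
between distinct points are:
\begin{align}
\rho(a_\sigma,a_{\sigma'}) &= 4R-R\,\sigma\cdot\sigma' \label{eq:aa}\\
\rho(a_\sigma,u_{i,k}) &= 4R-\sigma\cdot v_{i,k} \label{eq:au}\\
\rho(u_{i,k},u_{j,l}) &= 2L|i-j|+2L|k-l| && (k \neq l) \label{eq:uu}\\
\rho(u_{i,k},u_{j,k}) &= 2L|i-j|+2\lambda_k && (E_k=\set{i,j}).
\label{eq:edge}
\end{align}
These are positive integers, bounded by a polynomial in $n$ and $m$. Given
any map $s:\set{1,\dots,n} \rightarrow [0,L]$, define
\begin{equation*}
\phi_s(a_\sigma)=R\sigma, \qquad \phi_s(u_{i,k})=v_{i,k}+s(i)\one.
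\end{equation*}
The image of $\phi_s$ lies in $[-R,R]^4$. By~\eqref{eq:corner}
and~\eqref{eq:slide}, $\phi_s$ preserves all the distances
\eqref{eq:aa}--\eqref{eq:uu}, and it preserves the
distance~\eqref{eq:edge} for $E_k=\set{i,j}$ provided that
$|s(i)-s(j)|=\lambda_k$. Any three points of $X_G$ include at most one
pair of the form~\eqref{eq:edge}, so their mutual distances are preserved
by some $\phi_s$. Hence $\rho$ satisfies the triangle inequality.
Moreover, if $G$ has a layout, then, translating each connected component
separately, it has a layout $s$ with values in $[0,L]$; and then $\phi_s$
is an embedding of $X_G$ in $\ell_1^4$.

Conversely, let $\phi$ be an embedding of $X_G$ in $\ell_1^4$. We first
locate the points $a_\sigma$. For every $\sigma \in B$ and every
$x \in X_G$, we have
\begin{equation*}
\rho(a_\sigma,x)+\rho(x,a_{-\sigma}) = 8R = \rho(a_\sigma,a_{-\sigma}).
\end{equation*}
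By~\eqref{eq:between}, each of the boxes
$\bx\set{\phi(a_\sigma),\phi(a_{-\sigma})}$ contains the whole image of
$\phi$, and so these boxes coincide. After a translation, the common box
is $\prod_c[-r_c,r_c]$, where $r_c \geq 0$ and $\sum_c r_c=4R$, and the
points $\phi(a_\sigma)=-\phi(a_{-\sigma})$ are corners of it. For
$g=1,2,3$, write $\phi_c(a_{\sigma^g})=r_c\tau^g_c$ with
$\tau^g_c=\pm1$. Reflecting coordinates where necessary, we may assume
that $\tau^1_c\tau^2_c\tau^3_c=1$ for each $c$.

There are just four triples of signs with product 1, namely the triples
$(\sigma^1_b,\sigma^2_b,\sigma^3_b)$ for $b=1,\dots,4$. Let $y_b$ be the
sum of those $r_c$ for which $(\tau^1_c,\tau^2_c,\tau^3_c)$ is the $b$th
of these triples, and let $y=(y_1,\dots,y_4)$. If
$\set{g,g',g''}=\set{1,2,3}$, then, by~\eqref{eq:aa},
\begin{equation*}
4R = \norm{\phi(a_{\sigma^{g'}})-\phi(a_{\sigma^{g''}})}
   = \sum_c r_c(1-\tau^{g'}_c\tau^{g''}_c)
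   = \sum_c r_c(1-\tau^{g}_c) = 4R-\sigma^g\cdot y.
\end{equation*}
Thus $y$ is a multiple of $\one$, and since its entries sum to $4R$, we
have $y=R\one$. All four triples therefore occur. As there are only four
coordinates, each triple occurs exactly once, and every $r_c$ equals $R$.
Permuting coordinates, we obtain $\phi(a_\sigma)=R\sigma$ for all
$\sigma \in B$, with the image of $\phi$ contained in $[-R,R]^4$.

Now \eqref{eq:corner} and \eqref{eq:au} give
$\sigma\cdot\phi(u_{i,k})=\sigma\cdot v_{i,k}$ for all $\sigma \in B$, so
that $\phi(u_{i,k})=v_{i,k}+t_{i,k}\one$ for some real $t_{i,k}$.
Comparing~\eqref{eq:slide} with~\eqref{eq:uu} in the case $i=j$, we see
that $t_{i,k}$ does not depend on $k$. Call this number $s(i)$, putting
$s(i)=0$ if $i$ is isolated. Finally, let $E_k=\set{i,j}$ and
$t=|s(i)-s(j)|$. Comparing~\eqref{eq:slide} with~\eqref{eq:edge},
\begin{equation*}
\max(L|i-j|,t)+t = L|i-j|+\lambda_k.
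\end{equation*}
The left-hand side is strictly increasing in $t$, and the equation holds
for $t=\lambda_k$. Hence $t=\lambda_k$, and $s$ is a layout of $G$.
\end{proof}

The reduction relies on a direction, $\one$, along which the points
$u_{i,k}$ can slide without altering most of their distances. That
direction involves four coordinates, and we have found no substitute for
it in $\ell_1^3$. The argument in the rest of the paper is independent of
Theorem~\ref{theo:NP}, and does apply in three dimensions.

\section{Local criteria and stacks}
\label{sec:local}

Call a metric space {\em $k$-locally embeddable} in $\ell_1^d$ if each of
its subspaces with at most $k$ points embeds in $\ell_1^d$. Then $c(d)$ is
the least $k$ such that every space which is $k$-locally embeddable in
$\ell_1^d$ embeds in $\ell_1^d$. Any condition on the mutual distances of
$k$ points which holds throughout $\ell_1^d$ holds in every $k$-locally
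embeddable space. So if $c(d)=\infty$, then no collection of conditions,
of whatever form, on boundedly many points at a time can characterize the
finite subspaces of $\ell_1^d$.

We shall also consider a weaker demand on the whole space. A map
$\phi:X \rightarrow \R^d$ is an {\em $\varepsilon$-embedding} if, for all
$x,y \in X$,
\begin{equation*}
\rho(x,y) \leq \norm{\phi(x)-\phi(y)} \leq (1+\varepsilon)\rho(x,y).
\end{equation*}
Since maps into $\ell_1^d$ can be rescaled, $X$ has an
$\varepsilon$-embedding just in case it can be mapped into $\ell_1^d$ with
distortion at most $1+\varepsilon$ in the usual sense.

Our examples are all assembled in the same way. Let $Z_0,\dots,Z_m$ be
disjoint metric spaces, and let $h_0<\dots<h_m$ be real numbers such that
the diameter of $Z_j$ is at most $2|h_i-h_j|$ whenever $i \neq j$. The
{\em stack} with {\em layers} $Z_j$ and {\em heights} $h_j$ is the union
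of the $Z_j$, where distances within a layer are retained, and
\begin{equation*}
\rho(x,y)=|h_i-h_j| \qquad (x \in Z_i,\ y \in Z_j,\ i \neq j).
\end{equation*}
This is a metric: the triangle inequality is clear for three points in the
same layer or in three different layers, and the bound on diameters
secures it in the remaining case. A subspace of a stack is again a stack,
once empty layers have been discarded. We call a stack {\em pointed} if
$Z_0$ and $Z_m$ are single points. Thus, \eqref{eq:eight} is a pointed
stack with heights $0,1,4,5$.

A {\em placement} of a metric space $Z$ in $\ell_1^d$ is an embedding
$\psi$ under which all points of $Z$ receive the same weight, say
$\kappa$. The {\em depth} and the {\em rise} of $\psi$ are, respectively,
\begin{equation*}
\kappa-w(\min\psi(Z)) \qquad\mbox{and}\qquad w(\max\psi(Z))-\kappa.
\end{equation*}
Both are non-negative, and neither is affected by translating $\psi$ or
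permuting its coordinates. Replacing $\psi$ by $-\psi$ exchanges them. The
next two lemmas reduce the embedding of a stack to the placement of its
layers.

\begin{lemma}
Suppose that each layer $Z_j$ of a stack has a placement in $\ell_1^d$,
with depth $\alpha_j$ and rise $\beta_j$, and that
\begin{equation}
\beta_j+\alpha_{j+1} \leq h_{j+1}-h_j \qquad (0 \leq j<m).
\label{eq:fit}
\end{equation}
Then the stack embeds in $\ell_1^d$.
\label{lma:build}
\end{lemma}
\begin{proof}
Let the placements be $\psi_0,\dots,\psi_m$. Translate $\psi_0$ so that
its values have weight $h_0$. Having positioned $\psi_j$, translate
$\psi_{j+1}$ so that
\begin{equation*}
\min\psi_{j+1}(Z_{j+1}) =
\max\psi_j(Z_j)+(h_{j+1}-h_j-\beta_j-\alpha_{j+1})e_1.
\end{equation*}
By induction, the values of $\psi_j$ have weight $h_j$.
By~\eqref{eq:fit}, $\psi_i(x) \leq \psi_j(y)$ whenever $x \in Z_i$,
$y \in Z_j$ and $i<j$. By~\eqref{eq:order}, the union of the $\psi_j$ is
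an embedding.
\end{proof}

\begin{lemma}
Let $\phi$ be an embedding of a pointed stack in $\ell_1^d$. After
composing $\phi$ with a suitable motion, we have $w(\phi(x))=h_j$ for all
$x \in Z_j$, and
\begin{equation*}
\max\phi(Z_j) \leq \min\phi(Z_{j+1}) \qquad (0 \leq j<m).
\end{equation*}
In particular, the restrictions of $\phi$ to the layers are then
placements satisfying~\eqref{eq:fit}.
\label{lma:dissect}
\end{lemma}
\begin{proof}
Let $Z_0=\set{a}$ and $Z_m=\set{b}$. Choose the motion so that
$\phi(a) \leq \phi(b)$ and $w(\phi(a))=h_0$. If $x \in Z_j$, then
$\rho(a,x)+\rho(x,b)=\rho(a,b)$, whence $\phi(a) \leq \phi(x)$
by~\eqref{eq:between}, and $w(\phi(x))=h_j$ by~\eqref{eq:order}. If also
$y \in Z_{j+1}$, then
$\norm{\phi(y)-\phi(x)}=h_{j+1}-h_j=w(\phi(y))-w(\phi(x))$, and
\eqref{eq:order} yields $\phi(x) \leq \phi(y)$. This proves the displayed
inequality, and \eqref{eq:fit} follows on taking weights.
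\end{proof}

\section{No finite order of congruence for $\ell_1^d$ when $d \geq 3$}
\label{sec:main}

We now prove that no local criterion characterizes the finite subspaces of
$\ell_1^d$ for $d \geq 3$. The plan of the proof is borrowed from
\citet{ph11}, who used it to show that the syllogistic extended with ``at
most one'' and ``more than one'' has no finite, sound and complete system
of syllogism-like rules. He constructs a long chain of constraints which
carries a single witness from one end to the other, with contradictory
results. If any one link is cut, the two remaining pieces can be served by
different witnesses; and a rule of bounded size must overlook some link.
In our setting the links are the layers of a stack, and the two witnesses
are a placement and its negative.

It is simplest to treat exact embeddings first.

\begin{theorem}
For every $n \geq 1$, there is a metric space with $3n+2$ points which
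embeds in $\ell_1^d$ for no $d$, but all of whose proper subspaces embed
in $\ell_1^3$.
\label{theo:exact}
\end{theorem}
\begin{proof}
Let $X^n$ be the pointed stack with layers $Z_0,\dots,Z_{n+1}$, where each
of $Z_1,\dots,Z_n$ consists of three points at mutual distance 2, and
where
\begin{equation*}
h_0=0, \qquad h_j=3j-2 \quad (1 \leq j \leq n), \qquad h_{n+1}=3n-1.
\end{equation*}
Thus the gaps between successive layers are $1,3,\dots,3,1$. The space
$X^1$ is the path metric of the graph $K_{2,3}$, a familiar example of a
metric with no rectilinear embedding \citep[see][]{dl97}. The space $X^2$
is~\eqref{eq:eight}.

\begin{claim}
$X^n$ does not embed in $\ell_1^d$ for any $d$.
\label{claim:global}
\end{claim}
\begin{proof}
Otherwise, Lemma~\ref{lma:dissect} provides placements of the layers
satisfying~\eqref{eq:fit}. By~\eqref{eq:three}, we have
$\alpha_j+\beta_j=3$ for $1 \leq j \leq n$. Adding up the
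inequalities~\eqref{eq:fit}, we obtain $3n \leq h_{n+1}-h_0=3n-1$.
\end{proof}

To embed the proper subspaces of $X^n$, we use the placements in
$\ell_1^3$ listed in Table~\ref{table:placements}. Notice that the short
gap at the bottom of the stack leaves room for placement~A but not for~B,
while the short gap at the top leaves room for B but not for A. A gap of 3
is too short for A to be followed by B. Once a triple has lost a point,
however, it can mediate between the two.

\begin{table}
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Placement & image & depth & rise\\
\hline
A & $\set{e_1,e_2,e_3}$ & 1 & 2\\
B & $\set{-e_1,-e_2,-e_3}$ & 2 & 1\\
C & $\set{e_1,e_2}$ & 1 & 1\\
\hline
\end{tabular}
\end{center}
\caption{Placements in $\ell_1^3$ of two or three points at mutual
distance 2. A single point always has depth and rise 0.}
\label{table:placements}
\end{table}

\begin{claim}
For every $x \in X^n$, the subspace $X^n\setminus\set{x}$ embeds in
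$\ell_1^3$.
\label{claim:cut}
\end{claim}
\begin{proof}
Let $x \in Z_t$. For $1 \leq j \leq n$, give $Z_j$ the placement~A if
$j<t$, and the placement~B if $j>t$. If $1 \leq t \leq n$, give
$Z_t\setminus\set{x}$ the placement~C. By Lemma~\ref{lma:build}, it
suffices to verify~\eqref{eq:fit} at each gap.
\begin{description}
\item[Bottom gap:] This is present only if $t \geq 1$. The placement above
it is then A or C, and has depth 1.
\item[Inner gaps:] The placements below and above such a gap are (A,\,A),
(A,\,C), (C,\,B) or (B,\,B). The rise of the first and the depth of the
second add up to $2+1$, $2+1$, $1+2$ or $1+2$, respectively.
\item[Top gap:] This is present only if $t \leq n$. The placement below it
is then B or C, and has rise 1. \qedhere
\end{description}
\end{proof}
The theorem follows from Claims~\ref{claim:global} and~\ref{claim:cut}.
\end{proof}

\begin{corollary}
For all $d \geq 3$, we have $c(d)=\infty$.
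\label{cor:order}
\end{corollary}
\begin{proof}
If $3n+2>k$, then $X^n$ is $k$-locally embeddable in $\ell_1^3$, and hence
in $\ell_1^d$; but it does not embed in $\ell_1^d$.
\end{proof}

The space $X^n$ falls short by only one unit in $3n$. Moreover,
placement~A can be deformed continuously into a translate of placement~B,
by way of the triples $\set{(1,0,\theta),(\theta,1,0),(0,\theta,1)}$ for
$0 \leq \theta \leq 1$, so that the shortfall can be spread along the
whole stack. One might therefore hope that $k$-local embeddability at
least guarantees a distortion tending to 1 as $k$ grows. By using layers
which cannot be deformed, we show that it does not.

\begin{theorem}
For each $d \geq 3$, there exists $\varepsilon>0$ such that, for every
$k$, some finite metric space is $k$-locally embeddable in $\ell_1^d$ but
has no $\varepsilon$-embedding in $\ell_1^d$.
\label{theo:robust}
\end{theorem}
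\begin{proof}
Let $S$ be the six-point subspace of $\ell_1^3$ consisting of
\begin{equation*}
p_i=2e_i \qquad\mbox{and}\qquad q_i=(1,1,1)-e_i \qquad (i=1,2,3).
\end{equation*}
For $i \neq j$, we have $\rho(p_i,p_j)=\rho(p_i,q_i)=4$ and
$\rho(q_i,q_j)=\rho(p_i,q_j)=2$. The identity map on $S$ is a placement
with depth 2 and rise 4, and its negative has depth 4 and rise 2.

\begin{claim}
Every placement of $S$ in $\ell_1^3$ has either depth $2$ and rise $4$, or
depth $4$ and rise $2$.
\label{claim:rigid}
\end{claim}
\begin{proof}
Let $\psi$ be a placement. By~\eqref{eq:between},
\begin{equation}
\psi(q_j) \in \bx\set{\psi(p_i),\psi(q_i)} \qquad (i \neq j).
\label{eq:inbox}
\end{equation}
Hence there is no coordinate in which $\psi(q_i)$ lies strictly between
the other two points $\psi(q_j)$. In each coordinate, then, either all
three of these points agree, or exactly one deviates from the common value
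of the other two. Let $D_i$ be the sum of the absolute deviations of
$\psi(q_i)$. For $i \neq j$, we have $D_i+D_j=\rho(q_i,q_j)=2$, and so
$D_1=D_2=D_3=1$. As there are only three coordinates, we may permute them
so that $\psi(q_i)=z \pm e_i$ for some fixed $z$. Since these points have
equal weights, the three signs are the same. Replacing $\psi$ by $-\psi$
if necessary, and translating, we may assume that $\psi(q_i)=q_i$ for each
$i$.

Let $\psi(p_1)=(x_1,x_2,x_3)$. From~\eqref{eq:inbox}, we have
$x_1 \geq 1$ and $x_2,x_3 \leq 0$. Thus $\rho(p_1,q_1)=4$ gives
$x_1-x_2-x_3=2$, while equality of weights gives $x_1+x_2+x_3=2$. It
follows that $x_2=x_3=0$ and $\psi(p_1)=p_1$. The same argument applies to
$p_2$ and $p_3$, so that $\psi$ is the identity.
\end{proof}

For $n \geq 3$, let $Y^n$ be the pointed stack with layers
$Z_0,\dots,Z_{n+1}$, where $Z_1,\dots,Z_n$ are copies of $S$, and where
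\begin{equation*}
h_0=0, \qquad h_j=6j-4 \quad (1 \leq j \leq n), \qquad h_{n+1}=6n-2.
\end{equation*}
The gaps are now $2,6,\dots,6,2$. Put $r=d-3$. The spaces we require are
the spaces $Y^n[r]$.

\begin{claim}
If $n>k$, then $Y^n[r]$ is $k$-locally embeddable in $\ell_1^d$.
\label{claim:local}
\end{claim}
\begin{proof}
Any set of at most $k$ points is contained in $(Y^n\setminus Z_t)[r]$ for
some $t$ with $1 \leq t \leq n$. By Lemma~\ref{lma:product}, it suffices
to embed $Y^n\setminus Z_t$ in $\ell_1^3$. Place the copies of $S$ below
$Z_t$ by the identity, and those above $Z_t$ by its negative. At each
surviving gap of $Y^n$, \eqref{eq:fit} holds with equality. The gap left
by removing $Z_t$ has length at least 8, and no depth or rise exceeds 4.
So Lemma~\ref{lma:build} applies.
\end{proof}

It remains to find an $\varepsilon$, independent of $n$, for which
$Y^n[r]$ has no $\varepsilon$-embedding in $\ell_1^d$. For this we need a
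notion of depth which makes sense for arbitrary maps. Let $u_j$ be the
copy of $p_1$ in $Z_j$ ($1 \leq j \leq n$), and let $u_0$ and $u_{n+1}$ be
the points of $Z_0$ and $Z_{n+1}$. Recall that $Y^n$ is identified with a
subspace of $Y^n[r]$. If $1 \leq j \leq n$, and $\phi$ is any map into
$\R^d$ whose domain includes $\set{u_{j-1}} \cup Z_j$, put
\begin{equation*}
\delta_j(\phi) = h_j-h_{j-1}-\dist\bigl(\phi(u_{j-1}),\,\bx\phi(Z_j)\bigr),
\end{equation*}
where $\dist$ is the rectilinear distance from a point to a set. This
quantity depends continuously on $\phi$. It is unchanged by motions, and
by the deletion of a coordinate which is constant on
$\set{u_{j-1}} \cup Z_j$. For $1 \leq j \leq n-1$, define the pointed
stack
\begin{equation*}
W_j=\set{u_{j-1}} \cup Z_j \cup Z_{j+1} \cup \set{u_{j+2}},
\end{equation*}
and call a map $\phi:W_j[r] \rightarrow \R^d$ {\em orderly} if it
satisfies:
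\begin{align}
& \delta_j(\phi)>3 \mbox{ or } \delta_{j+1}(\phi)<3; \label{eq:link}\\
& \mbox{if } j=1, \mbox{ then } \delta_1(\phi)<3; \label{eq:first}\\
& \mbox{if } j=n-1, \mbox{ then } \delta_n(\phi)>3. \label{eq:last}
\end{align}

\begin{claim}
Every embedding $\phi$ of $W_j[r]$ in $\ell_1^d$ is orderly.
\label{claim:orderly}
\end{claim}
\begin{proof}
By Lemma~\ref{lma:product}, we may restrict $\phi$ to $W_j$ and delete $r$
constant coordinates, obtaining an embedding of $W_j$ in $\ell_1^3$.
Compose this with the motion given by Lemma~\ref{lma:dissect}. For
$i \in \set{j,j+1}$, we then have $\phi(u_{i-1}) \leq \min\phi(Z_i)$, so
that the distance from $\phi(u_{i-1})$ to $\bx\phi(Z_i)$ is
$w(\min\phi(Z_i))-h_{i-1}$. Hence $\delta_i=\delta_i(\phi)$ is the depth
of the placement of $Z_i$. By Claim~\ref{claim:rigid}, $\delta_i$ is 2 or
4, and the corresponding rise is $6-\delta_i$.

We now apply~\eqref{eq:fit} to the three gaps of $W_j$. The middle gap
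gives $(6-\delta_j)+\delta_{j+1} \leq 6$. Thus $\delta_j=4$ or
$\delta_{j+1}=2$, which proves~\eqref{eq:link}. If $j=1$, the bottom gap
gives $\delta_1 \leq 2$. If $j=n-1$, the top gap gives
$6-\delta_n \leq 2$.
\end{proof}

\begin{claim}
There exists $\varepsilon>0$, depending only on $d$, such that, for all
$n \geq 3$ and all $j$ \textup{(}$1 \leq j \leq n-1$\textup{)}, every
$\varepsilon$-embedding of $W_j[r]$ in $\ell_1^d$ is orderly.
\label{claim:stable}
\end{claim}
\begin{proof}
Up to renaming of points, the space $W_j[r]$ and the conditions
\eqref{eq:link}--\eqref{eq:last} depend only on whether $j=1$, $j=n-1$ or
$1<j<n-1$. It therefore suffices to find an $\varepsilon$ in each of these
three cases. If there were none, we could choose, for each $i \geq 1$, a
$(1/i)$-embedding $\phi^{(i)}$ of $W_j[r]$ which is not orderly, with
$\phi^{(i)}(u_{j-1})=0$. These maps form a bounded sequence in a
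finite-dimensional space, so some subsequence converges. Its limit is an
embedding, and hence orderly, by Claim~\ref{claim:orderly}. But the
inequalities in \eqref{eq:link}--\eqref{eq:last} are strict, so the
orderly maps form an open set. Thus some $\phi^{(i)}$ is orderly, a
contradiction.
\end{proof}

To finish, take $\varepsilon$ from Claim~\ref{claim:stable}, let $k$ be
given, and put $n=k+3$. By Claim~\ref{claim:local}, $Y^n[r]$ is
$k$-locally embeddable in $\ell_1^d$. Suppose that $\phi$ is an
$\varepsilon$-embedding of $Y^n[r]$ in $\ell_1^d$. Its restriction to each
$W_j[r]$ is orderly. By~\eqref{eq:first}, we have $\delta_1(\phi)<3$.
Applying~\eqref{eq:link} for $j=1,\dots,n-1$ in turn, we obtain
$\delta_n(\phi)<3$, contradicting~\eqref{eq:last}.
\end{proof}

\end{document}
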